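\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{leme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fait}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fo}[1]{\langle #1\rangle}

\begin{document}

\title{Closures of rational nilpotent orbits\\ of classical groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closure order on the rational nilpotent orbits of the orthogonal, symplectic and unitary groups, quaternionic ones included, over every local field of characteristic not 2. An element $X'$ is a limit of conjugates of $X$ exactly when, for every $j$, the form attached to $X'^j$ embeds in the form attached to $X^j$. The proof slices marked Young diagrams along isotropic lines.
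\end{abstract}

\section*{Introduction}

Let $F$ be a local field of characteristic not 2. Let $G$ be an orthogonal, symplectic or unitary group over $F$, possibly quaternionic, defined by a form $B$ on a space $V$. The nilpotent elements of its Lie algebra $\g$ fall into finitely many $G$-orbits $\cO_X$, ordered by inclusion of their closures \emph{for the topology of $F$}. This order was found by Gerstenhaber \cite{Ge} and Hesselink \cite{He} for $F=\mathbb{C}$, and by Djokovi\'c \cite{Dj} for $F=\mathbb{R}$. For a non archimedean field, it enters the definition of the wave front set of a representation \cite{MW}, where it cannot be replaced by the Zariski order \cite{Ts}. To our knowledge it has been computed only in small examples. We compute it here in general.

It is not enough to add rational data to the minimal degenerations known over $\overline F$, as the following example shows.

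\begin{prop}\label{intro}
Let $p\equiv3\pmod 4$. An orthogonal group in eight variables over $\Q_p$ has two adjacent orbits of Jordan types $(3,3,1,1)$ and $(5,3)$, although these types are not adjacent over $\overline{\Q}_p$.
\end{prop}

The answer is nevertheless the same for all fields and all types. For $X\in\g$ nilpotent and $j\geq0$, let $W_j(X)$ be the space $V/\Ker X^j$ with the non degenerate form $(u,v)\mapsto B(u,X^jv)$.

\begin{theo}\label{main}
Let $X,X'\in\g$ be nilpotent. Then $X'\in\overline{\cO_X}$ if and only if $W_j(X')$ embeds isometrically in $W_j(X)$ for every $j$.
\end{theo}

Our tool is the slicing used by Leidwanger and Perrin \cite{LP} to decompose orthosymplectic Springer fibers. One passes from $V$ to $x^\perp/x$, for $x$ isotropic in $\Ker X$, and the new diagram depends on one value $B(y,x)$. Over $\mathbb{C}$ only the vanishing of this value matters. We keep track of its class and show that degenerations can be lifted from a slice (see Proposition \ref{lift}).

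As applications, we treat the special orthogonal groups and we make the criterion explicit over non archimedean fields (see Propositions \ref{SO} and \ref{padic}). For a $p$-adic unitary group, for instance, it only involves ranks and determinants.

\section{Slicing of the orbits}

\subsection{Some facts on rational nilpotent orbits}

From now on, $F$ is any field of characteristic not 2 which is complete for a non trivial absolute value. Let $D$ be a finite dimensional division $F$-algebra with an $F$-linear involution $a\mapsto\bar a$. The absolute value extends uniquely to $D$. Vector spaces are finite dimensional right $D$-spaces.

A \emph{form of sign $\eta=\pm1$} is a biadditive map $q$ with $q(ua,vb)=\bar aq(u,v)b$ and $q(v,u)=\eta\overline{q(u,v)}$. We write $q(v)=q(v,v)$; this is an element of $D^\eta=\{c\in D:\bar c=\eta c\}$. The sign $\eta$ is \emph{alternating} if $D^\eta=0$, that is, if the involution is trivial and $\eta=-1$. Forms of any other sign can be diagonalized.

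A \emph{space} is a non degenerate form, taken up to isometry. We write $A+C$ for the orthogonal sum, and $A\leq A'$ if $A'=A+C$ for some $C$. We denote by $\ind A$ the Witt index and by $H$ the hyperbolic plane of the appropriate sign. For $c\neq0$ in $D^\eta$, we denote by $\fo c$ the line with value $c$, and we set $\fo0=0$. Witt's cancellation theorem \cite[Chapter 7]{Sch} is used throughout.

\begin{fait}\label{forms}
\emph{(i)} We have $\ind(A+H)=\ind A+1$ and $\ind(A+C)\leq\ind A+\dim C$.

\emph{(ii)} Assume that the sign is not alternating, that $A\neq0$ and that $A+C$ is isotropic. Then there is $L\leq C$ of dimension $\min(1,\dim C)$ such that $A+L$ is isotropic. If $C\neq0$, one can take $L=\fo c$ with $\fo{-c}\leq A$.

\emph{(iii)} Let $q_n\to q$ be forms on $N$, with $q$ non degenerate. For large $n$ there are $\sigma_n\in GL(N)$, tending to $1$, such that $q_n(\sigma_nu,\sigma_nv)=q(u,v)$.
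\end{fait}

\begin{proof}
Part (i) is standard. For (ii), assume $C\neq0$ and let $(u,w)\neq0$ be isotropic. If $C(w)\neq0$, take $c=C(w)$. Otherwise one of $A$, $C$ is isotropic and takes every value in $D^\eta$, so we choose $c$ using a non zero value of the other. For (iii), write $q_n(u,v)=q(u,\tau_nv)$. Then $\tau_n$ is self-adjoint and tends to $1$, and we define $\sigma_n=\tau_n^{-1/2}$ by the binomial series.
\end{proof}

Let $(V,B)$ be a space of sign $\epsilon$, let $G$ be its isometry group and let $\g=\g(V)$ be the set of $X$ with $B(Xu,v)=-B(u,Xv)$. For $X\in\g$ nilpotent, the form $B_j(u,v)=B(u,X^jv)$ has sign $(-1)^j\epsilon$ and radical $\Ker X^j$. It induces the space $W_j(X)$, and $W_0(X)=V$.

\begin{defi}
(i) Let $M$ be a space of sign $(-1)^{k-1}\epsilon$. We denote by $M[k]$ the space $M\oplus XM\oplus\dots\oplus X^{k-1}M$, with $X^k=0$ and
$$B(X^iu,X^{i'}v)=(-1)^i\delta_{i+i',k-1}M(u,v).$$

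(ii) A \emph{marked diagram} is a sequence $(M_k)_{k\geq1}$ of such spaces, almost all zero. It is a Young diagram with $\dim M_k$ rows of length $k$, marked by the form $M_k$.
\end{defi}

The next result is classical, see \cite[IV.2]{SS}. We include a proof valid for every $D$.

\begin{prop}\label{class}
Every nilpotent $X\in\g$ is isomorphic to an orthogonal sum $\bigoplus_kM_k[k]$. The spaces $M_k=M_k(X)$ and $W_j=W_j(X)$ determine each other by
\begin{equation}\label{MW}
W_{k-1}+W_{k+1}=M_k+(\dim W_k)H\qquad(k\geq1).
\end{equation}
Thus $X\mapsto(W_j)_{j\geq0}$ is a bijection from the nilpotent orbits onto the sequences of spaces of signs $(-1)^j\epsilon$, almost all zero, such that $W_0=V$ and $\ind(W_{k-1}+W_{k+1})\geq\dim W_k$ for all $k\geq1$.
\end{prop}

\begin{proof}
Let $k$ be maximal with $X^{k-1}\neq0$ and let $M$ be a complement of $\Ker X^{k-1}$. For $j=k-2,\dots,0$ in turn, define $\phi\in\operatorname{End}M$ by $B_{k-1}(u,\phi v)=-\frac12B_j(u,v)$, and replace each $u\in M$ by $u+X^{k-1-j}\phi u$. This makes $B_j$ vanish on $M$ and does not change the $B_i$ with $i>j$. At the end, $M$ generates a copy of $M[k]$, and we continue with its orthogonal.

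For $j<l$, the space $W_j(M[l])$ has dimension $(l-j)\dim M$. It is hyperbolic if $l-j$ is even. If $l-j$ is odd, it is the sum of $(-1)^{(l-j-1)/2}M$ and a hyperbolic space. For $j\geq l$ it is zero. This gives (\ref{MW}) for $M[l]$, hence for $X$. By cancellation, (\ref{MW}) determines the $M_k$ from the $W_j$ and, by descending induction, the $W_j$ from the $M_k$. The last assertion follows.
\end{proof}

\subsection{Slicing of marked diagrams}

Let $X\in\g$ be nilpotent and let $x\in\Ker X$ be non zero and isotropic. The element $Y$ induced by $X$ on $x^\perp/xD$ is called the \emph{slice} of $X$ along $x$. A vector of $\Ker X\cap\im X$ is always isotropic.

\begin{prop}\label{slice}
Let $k$ be such that $x\in\im X^{k-1}\setminus\im X^k$. Write $x=X^{k-1}y$ and set $\gamma=B(y,x)$. Then
$$W_j(X)=\begin{cases}
W_j(Y)+H&\text{if $j<k-1$, or if $j=k-1$ and $\gamma=0$,}\\
W_j(Y)+\fo\gamma&\text{if $j=k-1$ and $\gamma\neq0$,}\\
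W_j(Y)&\text{if $j\geq k$.}
\end{cases}$$
\end{prop}

\begin{proof}
The space $W_j(Y)$ is the non degenerate quotient of the restriction of $B_j$ to $x^\perp$. If $j\geq k$, then $x\notin\im X^j=(\Ker X^j)^\perp$, so $x^\perp$ maps onto $W_j(X)$.

If $j\leq k-1$, set $z=X^{k-1-j}y$. Its image in $W_j(X)$ is non zero, and $x^\perp$ is the orthogonal of $z$ for $B_j$. Moreover $B_j(z)=B(z,x)$ is zero for $j<k-1$ and equals $\gamma$ for $j=k-1$. Passing to the non degenerate quotient of the orthogonal of $z$ removes a hyperbolic plane if $z$ is isotropic, and the line spanned by $z$ otherwise.
\end{proof}

\begin{rem}
Over $\mathbb{C}$, this says that two boxes are removed from one row of length $k$ if $\gamma\neq0$, and one box from each of two such rows if $\gamma=0$. This rule goes back to Spaltenstein \cite{Sp} and van Leeuwen \cite{vL}, and its orthosymplectic version is the key step of \cite[Section 1.3]{LP}. Passing from $V$ to $W_1(X)$ is the column removal of Kraft and Procesi \cite{KP}.
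\end{rem}

\begin{exem}
Let $Q$ be a binary quadratic form and $X=Q[2]\in\mathfrak{sp}_4$. Each decomposition $Q=\fo{\gamma}+\fo{\gamma'}$ gives a slice $\fo{\gamma'}[2]$. The zero element of $\mathfrak{sp}_2$ is a slice of $X$ only if $Q$ is isotropic.
\end{exem}

We also need to go back from a slice. Choose $x^*$ isotropic with $B(x^*,x)=1$, and let $V_0$ be the orthogonal of $x$ and $x^*$. The elements of $\g$ killing $x$ are the elements $X=E(Y,v,c)$, with $(Y,v,c)\in\g(V_0)\times V_0\times D^{-\epsilon}$, defined by
$$Xx=0,\qquad Xu=Yu-xB(v,u)\quad(u\in V_0),\qquad Xx^*=v+xc.$$
The slice of $X$ along $x$ is $Y$. For $j\geq1$ and $u\in V_0$ we have
\begin{equation}\label{powers}
X^ju=Y^ju-xB(v,Y^{j-1}u),\qquad X^{j+1}x^*=Y^jv-xB(v,Y^{j-1}v).
\end{equation}

\begin{leme}\label{back}
Let $X=E(Y,v,c)$ and $r\geq1$, with $Y^r=0$ and $Y^{r-1}v\neq0$. Set $\gamma=B(v,Y^{r-1}v)$. Then $W_j(X)=W_j(Y)+H$ for $j\leq r$, $W_{r+1}(X)=\fo{-\gamma}$ and $X^{r+2}=0$.
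\end{leme}

\begin{proof}
By (\ref{powers}), $X^r$ maps $V_0$ onto $xD$, while $X^{r+1}$ kills $x^\perp$ and sends $x^*$ to $-x\gamma$. This gives the last two assertions. For the first, apply Proposition \ref{slice}. If $\gamma\neq0$, then $k=r+2$. If $\gamma=0$, then $k=r+1$ and we can take $y\in V_0$, so that $B(y,x)=0$.
\end{proof}

\subsection{Elementary gaps between diagrams}

For nilpotent $X,X'\in\g$, write $X'\preceq X$ if $W_j(X')\leq W_j(X)$ for all $j$. In this subsection we fix $X'$ and set $M_k=M_k(X')$.

\begin{defi}
A \emph{gap} for $X'$ is a sequence $(C_j)_{j\geq0}$ of spaces of signs $(-1)^j\epsilon$, almost all zero, with $C_0=0$, whose dimensions $d_j$ satisfy
\begin{equation}\label{gap}
\ind(M_k+C_{k-1}+C_{k+1})\geq d_k\qquad\text{for all }k\geq1.
\end{equation}
A gap is \emph{elementary} if, for some $1\leq a\leq b$, it has one of two shapes.
\begin{itemize}
\item \emph{Thin}: $d_j=1$ for $a\leq j\leq b$, and $d_j=0$ otherwise.
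\item \emph{Wide}: $b-a$ is even, the sign of $M_b$ is not alternating, $d_j=2$ for $a\leq j\leq b$, and $C_a=C_{a+2}=\dots=C_b=H$. Moreover $d_{a-1},d_{b+1}\leq1$, and the other $d_j$ vanish.
\end{itemize}
\end{defi}

By Proposition \ref{class}, the formula $W_j(X)=W_j(X')+C_j$ gives a bijection between the gaps and the orbits of the elements $X\succeq X'$. Under this bijection,
\begin{equation}\label{MM}
M_k(X')+C_{k-1}+C_{k+1}=M_k(X)+d_kH.
\end{equation}
The following lemma replaces the description of the covering relations in the dominance order (compare \cite{St}).

\begin{leme}\label{elem}
For every non zero gap $(C_j)$, there is an elementary gap $(C'_j)$ such that $C'_j\leq C_j$ for all $j$.
\end{leme}

\begin{proof}
By (\ref{gap}) and Fact \ref{forms}(i), for every $U\leq C_{k\mp1}$ we have
\begin{equation}\label{pass}
\ind(M_k+U+C_{k\pm1})\geq\dim U+d_k-d_{k\mp1}.
\end{equation}
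We also have $\dim M_k\geq2d_k-d_{k-1}-d_{k+1}$.

Assume that $L_{k-1}\leq C_{k-1}$ is a line and that $d_k\geq d_{k-1}$. By (\ref{pass}) and Fact \ref{forms}(ii), there is $L_{k+1}\leq C_{k+1}$, of dimension $\min(1,d_{k+1})$, such that $M_k+L_{k-1}+L_{k+1}$ is isotropic. We call this \emph{passing to the right through $k$}. Passing to the left through $k$ is defined in the same way, when $d_k\geq d_{k+1}$.

Let $b$ be the first index with $d_b>d_{b+1}$, and let $a$ be the first index with $d_a=d_b$. The sequence $(d_j)$ is non decreasing on $[0,b]$ and constant on $[a,b]$. The inequalities above show that $M_a$ and $M_b$ are non zero, and that $M_a+C_{a+1}$ and $M_b+C_{b-1}$ are isotropic.

\medskip\noindent
\emph{Step 1.} Assume that $b-a$ is even, that the sign of $M_b$ is not alternating and that $C_a,C_{a+2},\dots,C_b$ are isotropic. We construct a wide gap. Set $d=d_b\geq2$. In this step $j$ runs over $a,a+2,\dots,b$, and $i$ over $a-1,a+1,\dots,b+1$.

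Set $L_{a-1}=0$ and choose $L_{a+1}\leq C_{a+1}$ by Fact \ref{forms}(ii), with $M_a+L_{a+1}$ isotropic. Pass to the right through $a+2,\dots,b$. Write
$$M_j+L_{j-1}+L_{j+1}=H+\widetilde M_j,\qquad C_i=L_i+\widetilde C_i.$$
Then $\ind(\widetilde M_j+\widetilde C_{j-1}+\widetilde C_{j+1})\geq d-1$. Moreover $\dim\widetilde C_i=d-1$ for $a<i<b$, while $\dim\widetilde C_{a-1}\leq d-1$ and $\dim\widetilde C_{b+1}\leq d-2$. It follows that $\widetilde M_b\neq0$ and that $\widetilde M_b+\widetilde C_{b-1}$ is isotropic.

We can therefore repeat the construction from right to left with these new spaces, starting from $L'_{b+1}=0$. We get $L'_i\leq\widetilde C_i$, of dimension at most 1 and equal to 1 for $a<i<b$, such that every $\widetilde M_j+L'_{j-1}+L'_{j+1}$ is isotropic.

Set $C'_i=L_i+L'_i$ and $C'_j=H$, the other terms being zero. Condition (\ref{gap}) holds at $k=j$ by construction. It holds at $k=i$ because $\dim C'_i$ is at most the number of neighbors of $C'_i$ equal to $H$.

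\medskip\noindent
\emph{Step 2.} Assume that the involution is trivial. If $M_k$ is alternating for $k=a$ or $k=b$, then $M_k$ is isotropic and $C_k$ is symmetric. Any line in $C_k$ is then a thin gap. Otherwise $b-a$ is even and $C_a,C_{a+2},\dots,C_b$ are non zero alternating spaces, so Step 1 applies.

\medskip\noindent
\emph{Step 3.} Assume that the involution is not trivial, so that no sign is alternating. Congruences are taken modulo 2. Let $S$ be the set of $k<b$ such that $k\not\equiv b$, $d_k>0$ and $M_k+C_{k+1}$ is isotropic. By (\ref{pass}),
\begin{equation}\label{flat}
d_i=d_{i-1}\quad\text{whenever $1\leq i<b$, $i\not\equiv b$ and $i\notin S$.}
\end{equation}
Choose $L_{b-1}\leq C_{b-1}$ by Fact \ref{forms}(ii), with $M_b+L_{b-1}$ isotropic.

Suppose that $S$ is empty, and let $f$ be the first index with $d_f>0$. By (\ref{flat}), we have $f\equiv b$ and we can pass to the left through $b-2,\dots,f$. This ends with $L_{f-1}=0$. Choose any line $L_f\leq C_f$ and pass to the right through $f+1,f+3,\dots,b-1$. The lines $L_f,\dots,L_b$ form a thin gap.

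Suppose next that some $k\in S$ has the following property:
\begin{equation}\label{star}
M_k\neq0,\quad\text{and}\quad d_i=d_{i-1}\text{ for all $i\not\equiv b$ with $k<i<b$.}\tag{$*$}
\end{equation}
Pass to the left through $b-2,\dots,k+1$. Choose a line $L_{k+1}\leq C_{k+1}$ with $M_k+L_{k+1}$ isotropic, and pass to the right through $k+2,\dots,b-1$. The lines $L_k,\dots,L_b$ form a thin gap.

Suppose finally that $S$ is not empty and that none of its elements satisfies (\ref{star}). Let $k=\max S$. By (\ref{flat}) we have $M_k=0$, so $C_{k+1}$ is isotropic. If $k<b-1$, then (\ref{pass}) at $k+2$, with $U=H$, gives $k+2\in S$, which is absurd. Hence $C_b$ is isotropic.

Let $j\equiv b$ be minimal in $[a,b]$ such that $C_j,C_{j+2},\dots,C_b$ are isotropic. Assume $j>a$. Then $j-1\in S$, and $M_{j-1}=0$ since (\ref{star}) fails. In particular $j-1>a$. Now (\ref{pass}) at $j-1$, with $U=H\leq C_j$, shows that $C_{j-2}$ is isotropic, contrary to the choice of $j$. Thus $j=a$ and Step 1 applies.
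\end{proof}

\section{Which orbits lie in the closure?}

This section contains the proof of Theorem \ref{main}. The main point is to lift a degeneration from a slice. For this we must control the value $\gamma$ in Lemma \ref{back} while $Y$ and $v$ vary.

\begin{leme}\label{vector}
Let $q_n\to q'$ be forms on $V_0$. Assume that all the $q_n$ have the same non degenerate quotient $Q$, and that $\dim Q\leq\rk q'+1$. Let $u\in Q$ be non zero, set $\gamma=Q(u)$, and let $v'\in V_0$ satisfy $q'(v')=0$. Then, for all large $n$, any given neighborhood of $v'$ contains a vector $v_n$ outside the radical of $q_n$ such that $\fo{q_n(v_n)}=\fo\gamma$.
\end{leme}

\begin{proof}
Let $Q'$ be the non degenerate quotient of $q'$. Suppose first that the neighborhood contains, in its interior, a vector $v$ outside the radical of $q'$ with $\fo{q'(v)}=\fo\gamma$. Apply Fact \ref{forms}(iii) to a complement of the radical containing $v$; then $v_n=\sigma_nv$ works. Such a $v$ exists in the following two cases, where $t\in F^\times$ is small.
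\begin{itemize}
\item The vector $v'$ is not in the radical of $q'$. Choose $w$ with $q'(v',w)=1$ and $q'(w)=0$, and take $v=v'+w\gamma t^2/2$.
\item The vector $v'$ is in the radical, and some $w$ outside the radical has $q'(w)=\gamma$. Take $v=v'+wt$.
\end{itemize}

Assume that we are in neither case. Identify $Q'$ with a complement $N$ of the radical of $q'$, and let $\sigma_n\in GL(N)$ be given by Fact \ref{forms}(iii). Then $Q=Q'+Q''$ with $\dim Q''\leq1$. Write $u=u'+u''$ accordingly. We have $u''\neq0$, since otherwise the second case applies. Hence $Q''=\fo\delta$, where $\delta=Q''(u'')\neq0$.

Let $N_n$ be the orthogonal of $N$ for $q_n$. For large $n$ we have $V_0=N\oplus N_n$, and the non degenerate quotient of $N_n$ is $\fo\delta$. As $v'$ lies in the radical of $q'$, its projection on $N_n$ tends to $v'$. Moving this projection slightly, we get $z_n\in N_n$ with $z_n\to v'$ and $q_n(z_n)\neq0$. Write $q_n(z_n)=\bar a_n\delta a_n$. Then $a_n\neq0$, and $a_n\to0$ because $q'(v')=0$. The vector $v_n=z_n+\sigma_n(u')a_n$ tends to $v'$ and satisfies $q_n(v_n)=\bar a_n\gamma a_n$. It is not in the radical, since $q_n(v_n,z_n)\neq0$.
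\end{proof}

By Witt's theorem, all slices of elements of $\g$ can be viewed in the same Lie algebra $\g(V_0)$.

\begin{prop}\label{lift}
Let $r\geq1$ and let $X\in\g$ be nilpotent, with $W_r(X)=H$ and $\dim W_{r+1}(X)\leq1$.

\emph{(i)} The element $X$ has a slice $Y$ such that $Y^r=0$ and $W_j(X)=W_j(Y)+H$ for $j\leq r$.

\emph{(ii)} Let $X'\in\g$ satisfy $X'^{r+1}=0$. Assume that $X'$ has a slice $Y'\in\overline{\cO_Y}$ with $\dim W_{r-1}(Y)\leq\dim W_{r-1}(Y')+1$. Then $X'\in\overline{\cO_X}$.
\end{prop}

\begin{proof}
(i) If $X^{r+1}\neq0$, let $x$ span its image. Otherwise let $x=X^ry$, where $y$ represents a non zero isotropic vector of $W_r(X)$. In both cases Proposition \ref{slice} gives the formula, and then $W_r(Y)=0$.

(ii) Write $X=E(Y,v,c)$. If $Y^{r-1}v=0$, then $X^r$ kills $x^\perp$ by (\ref{powers}), which contradicts $\rk X^r=2$. Thus the image $u$ of $v$ in $Q=W_{r-1}(Y)$ is non zero. Lemma \ref{back} gives $W_{r+1}(X)=\fo{-Q(u)}$.

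Write $X'=E(Y',v',c')$, using the vector along which $X'$ is sliced. Choose $Y_n\in\cO_Y$ tending to $Y'$, and set $q_n=B(\cdot\,,Y_n^{r-1}\cdot)$ and $q'=B(\cdot\,,Y'^{r-1}\cdot)$. As $X'^{r+1}=0$, formula (\ref{powers}) gives $q'(v')=0$. Let $v_n$ be given by Lemma \ref{vector}. By Lemma \ref{back}, the element $E(Y_n,v_n,c')$ has the same spaces $W_j$ as $X$, so it lies in $\cO_X$ by Proposition \ref{class}. Such elements can be taken arbitrarily close to $X'$.
\end{proof}

\begin{theo}\label{order}
Let $X,X'\in\g$ be nilpotent. Then $X'\in\overline{\cO_X}$ if and only if $X'\preceq X$.
\end{theo}

\begin{proof}
Let $X_n\in\cO_X$ tend to $X'$, and let $N$ be a complement of $\Ker X'^j$. By Fact \ref{forms}(iii), for large $n$ the form $B(\cdot\,,X_n^j\cdot)$ on $N$ is isometric to $W_j(X')$. Hence $W_j(X')\leq W_j(X)$.

We prove the converse by induction on $\dim V$. Let $X'\preceq X$, with a non zero gap $(C_j)$. By Lemma \ref{elem} and induction on $\sum d_j$, the two orbits are joined by a chain of elementary gaps. We may thus assume that $(C_j)$ is elementary, with indices $a\leq b$.

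We make two more reductions. First, $t^2X\in\cO_X$ for all $t\in F^\times$ by Proposition \ref{class}, so $0\in\overline{\cO_X}$ and we may assume $X'\neq0$. Second, suppose that a non zero space $N$ embeds in both $M_k(X')$ and $M_k(X)$. Split off $N[k]$ from both elements. The remaining elements act on isometric spaces of smaller dimension and differ by the same gap, so the induction hypothesis concludes. We may therefore assume that there is no such $N$.

For both shapes of gaps, (\ref{MM}) gives $M_k(X')\leq M_k(X)$ when $k>b$. Hence $M_k(X')=0$ for $k>b$. We obtain
$$X'^b=0,\qquad b\geq2,\qquad W_{b-1}(X')=M_b(X'),\qquad W_j(X)=C_j\ \text{ for }j\geq b.$$
Set $M=M_b(X')$. We will slice $X'$ along $x=X'^{b-1}y$, where $y$ represents a suitable non zero vector of $M$, also denoted by $y$. In Proposition \ref{slice} we then have $k=b$ and $\gamma=M(y)$.

\medskip\noindent
\emph{Wide gap.} We have $W_b(X)=H$ and $\dim W_{b+1}(X)\leq1$. Let $Y$ be the slice given by Proposition \ref{lift}(i) with $r=b$. Since $\ind(M+C_{b-1}+C_{b+1})\geq2$, the space $M$ is non zero and $M+C_{b-1}$ is isotropic.

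If $C_{b-1}\neq0$, Fact \ref{forms}(ii) gives $y$ with $\gamma\neq0$ and $C_{b-1}=\fo{-\gamma}+L$, where $\dim L\leq1$. If $C_{b-1}=0$, choose $y$ isotropic and set $L=0$. In both cases, Proposition \ref{slice} and cancellation show that the slice $Y'$ of $X'$ satisfies
$$W_j(Y)=W_j(Y')+C_j\quad(j\leq b-2),\qquad W_{b-1}(Y)=W_{b-1}(Y')+L,$$
and $Y^b=Y'^b=0$. Thus $Y'\preceq Y$, and $Y'\in\overline{\cO_Y}$ by induction. Proposition \ref{lift}(ii) gives $X'\in\overline{\cO_X}$.

\medskip\noindent
\emph{Thin gap.} Formula (\ref{MM}) reads $M+C_{b-1}=M_b(X)+H$, with $\dim C_{b-1}\leq1$. By cancellation $M_b(X)\leq M$, so $M_b(X)=0$. Therefore $W_{b-1}(X)=M+C_{b-1}=H$, and $\dim W_b(X)=1$. Let $Y$ be the slice given by Proposition \ref{lift}(i) with $r=b-1$.

The space $M$ is either a line or $H$. Choose $y$ spanning $M$ in the first case, and isotropic in the second. By Proposition \ref{slice}, the slice $Y'$ of $X'$ satisfies
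$$W_j(Y)=W_j(Y')+C_j\quad(j\leq b-2),$$
and $Y^{b-1}=Y'^{b-1}=0$. Again $Y'\in\overline{\cO_Y}$ by induction. Since $d_{b-2}\leq1$ and $X'^b=0$, Proposition \ref{lift}(ii) gives $X'\in\overline{\cO_X}$.
\end{proof}

\begin{rem}
(i) For $F=\mathbb{C}$, the theorem is the rank criterion of \cite{Ge,He}. For $F=\mathbb{R}$, it compares the signatures of the diagrams with $j$ columns removed. This is the result of Djokovi\'c \cite{Dj}, the closest earlier work; see also Ohta \cite{Oh} for symmetric pairs. A thin gap with $a=b$ replaces two rows of length $a$ by rows of lengths $a+1$ and $a-1$. This degeneration is used over $p$-adic fields by Jiang, Liu and Savin \cite{JLS}.

(ii) By Lemma \ref{elem}, adjacent orbits always differ by an elementary gap. The Cayley transform carries all these results over to unipotent conjugacy classes.

(iii) We do not treat fields of characteristic 2, nor the further splitting of the orbits under special linear and special unitary groups.
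\end{rem}

\section{Orbits of $SO(V)$ and of $p$-adic groups}

We now specialize the criterion. Let first $D=F$ and $\epsilon=1$. If $X$ has a row of odd length $k$, a reflection of $M_k(X)$ gives an element of determinant $-1$ centralizing $X$, so $\cO_X$ is a single $SO(V)$-orbit. Otherwise, for $V\neq0$, it splits into two. These lie in two distinct orbits of the same dimension over $\overline F$, so neither meets the closure of the other. The remaining comparisons are as follows.

\begin{prop}\label{SO}
Let $X,X'\in\mathfrak{so}(V)$ be nilpotent and not conjugate under $O(V)$. Then $X'$ lies in the closure of the $SO(V)$-orbit of $X$ if and only if $X'\preceq X$.
\end{prop}

\begin{proof}
The condition is necessary by Theorem \ref{order}. Assume $X'\preceq X$. There is an element $X''$ with a row of odd length such that $X'\preceq X''\preceq X$. Indeed, if $X'$ has no such row, all the non zero $M_k(X')$ are alternating. Step 2 of the proof of Lemma \ref{elem} then gives a thin gap concentrated at an even index $k$, and this gap creates a row of length $k+1$.

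The orbit $\cO_{X''}$ is a single $SO(V)$-orbit, so it lies in the closure of one of the $SO(V)$-orbits in $\cO_X$. Applying a reflection, we see that it lies in the closure of each of them. It remains to note that $X'\in\overline{\cO_{X''}}$.
\end{proof}

\begin{prop}\label{padic}
Let $F$ be a non archimedean local field and let $X,X'\in\g$ be nilpotent. Set $W_j=W_j(X)$, $W'_j=W_j(X')$ and $d_j=\rk X^j-\rk X'^j$.

\emph{(i)} Let $G$ be unitary for a quadratic extension $D/F$. Then $X'\in\overline{\cO_X}$ if and only if all $d_j\geq0$, and $\det W_j=\det W'_j$ modulo norms whenever $d_j=0$.

\emph{(ii)} Let $G$ be orthogonal or symplectic. Then $X'\in\overline{\cO_X}$ if and only if all $d_j\geq0$ and, for every $j$ such that $W_j$ is symmetric,
\begin{itemize}
\item $W_j=W'_j$ if $d_j=0$,
\item $W_j=W'_j+\fo{\det W_j\det W'_j}$ if $d_j=1$,
\item $W_j=W'_j+H$ if $d_j=2$ and $\det W_j=-\det W'_j$ modulo squares.
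\end{itemize}
\end{prop}

\begin{proof}
We apply Theorem \ref{order}. In case (i), spaces of a given sign are classified by their dimension and their determinant modulo norms, and both possible determinants occur in each positive dimension \cite[Chapter 10]{Sch}. A space therefore embeds in every space of larger dimension. In case (ii), alternating spaces are classified by their dimension. For symmetric spaces, the three conditions are exactly those under which $W'_j\leq W_j$, by \cite[63:21]{OM}.
\end{proof}

\begin{exem}\label{sp4}
In $\mathfrak{sp}_4$, let $X=\fo c[4]$ and $X'=Q[2]$, with $Q$ binary. We have $W_1(X)=\fo{-c}+H$ and $W_1(X')=Q$. By cancellation, $Q\leq\fo{-c}+H$ if and only if $Q$ represents $-c$. Over a local field, a subregular orbit with $Q$ anisotropic thus lies in the closure of exactly half of the regular orbits.
\end{exem}

\begin{proof}[Proof of Proposition \ref{intro}]
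Write $\fo{c,c'}=\fo c+\fo{c'}$. Over $\Q_p$ with $p\equiv3\pmod4$, the space $\fo{p,p}$ is anisotropic and isometric to $\fo{-p,-p}$. Consider
$$X'=\fo{1,p}[3]\oplus\fo{1,-p}[1],\qquad X=\fo p[5]\oplus\fo{-p}[3].$$
Both act on $V=\fo{p,p}+3H$. We have $W_2(X')=\fo{1,p}$ and
$$W_2(X)=\fo{-p,-p}+H=\fo{1,p}+\fo{-1,p}.$$
The alternating spaces $W_1(X')$ and $W_1(X)$ have dimensions 4 and 6, and $X'^3=0$. Hence $X'\in\overline{\cO_X}$.

An orbit strictly between them must have Jordan type $(4,4)$ or $(5,1,1,1)$, the two intermediate types over $\overline\Q_p$. The first does not occur, because $V$ is not hyperbolic. For an intermediate element $X''$ of the second type, we would have $W_4(X'')=W_4(X)=\fo p$, and so $W_2(X'')=\fo{-p}+H$. As in Example \ref{sp4}, the form $\fo{1,p}$ would then represent $-p$. This is impossible, since $\fo1+\fo{p,p}$ is anisotropic.
\end{proof}

\end{document}
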